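\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Lim}[1]{\operatorname{lim}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Closed orbits of reductive groups over valued fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

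\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a henselian valued field and let $G$ be a reductive $k$-group acting on an affine $k$-scheme $X$. We prove that the Hilbert--Mumford Theorem holds for the valuation topology on $X(k)$, for all such actions, if and only if the completion of $k$ is separable over $k$. Under this assumption a $G(k)$-orbit is closed exactly when it contains its limits along cocharacters, each orbit closure contains a unique closed orbit, and the closed orbits form a Hausdorff space. We also obtain an analogue of Matsushima's Theorem. When $k$ is a local field, the space of closed orbits is locally compact and totally disconnected, and every closed orbit carries an invariant measure. No assumption is made on the characteristic or on the smoothness of stabilisers.
\end{abstract}

\section{Introduction}

Let $k$ be a field with a non-trivial valuation of arbitrary rank. Let $G$ be a reductive $k$-group, always assumed connected, acting on an affine $k$-scheme $X$ of finite type. Topological terms refer to the valuation topology on $X(k)$ unless otherwise stated, and all cocharacters are defined over $k$. Given $x\in X(k)$ we write:
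\begin{itemize}
\item $G(k)x$ for its \emph{orbit} and $\overline{G(k)x}$ for the closure of this orbit,
\item $G_x$ for its stabiliser, which need not be smooth,
\item $\Lim{\lambda}x$ for the limit of $\lambda(t)x$ at $t=0$ along a cocharacter $\lambda$, when it exists.
\end{itemize}

\begin{defn}[\cite{BMRT,BHMR}]
The orbit $G(k)x$ is \emph{cocharacter-closed} if it contains every limit $\Lim{\lambda}x$.
\end{defn}

Over the real numbers and over $p$-adic fields, limits along cocharacters govern the topology of orbits. The problem considered here is to find the fields over which this remains true.

\begin{statement}\label{statement}
For every $G$, every $X$ and every $x\in X(k)$:
\begin{enumerate}
\item if a closed $G(k)$-stable subset $Y\subseteq X(k)$ meets $\overline{G(k)x}$, then $\Lim{\lambda}x\in Y$ for some cocharacter $\lambda$;
\item the orbit $G(k)x$ is closed if and only if it is cocharacter-closed;
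\item the set $\overline{G(k)x}$ contains a unique closed orbit $\pi(x)$;
\item the set $Q$ of closed orbits is Hausdorff for the quotient topology defined by $\pi:X(k)\to Q$.
\end{enumerate}
\end{statement}

The closest earlier results are the following.
\begin{itemize}
\item The real case goes back to D.~Birkes \cite{Bir}, D.~Luna \cite{Lun}, and R.~W.~Richardson and P.~Slodowy \cite{RS}. Local fields of characteristic $0$ are treated by R.~Bremigan \cite{Bre}. There an orbit is closed exactly when the geometric orbit is Zariski closed, and G.~Kempf's optimal cocharacters \cite{Kem} are rational because the field is perfect.
\item D.~P.~Bac and N.~Q.~Thang \cite{BT} compare closedness of rational and geometric orbits over complete fields of any characteristic. Over imperfect fields neither property implies the other (see Section \ref{first}), so Statement \ref{statement} cannot be obtained by descent from the algebraic closure.
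\item A.~Parreau \cite{Par} determines the closed orbits and the largest Hausdorff quotient over all local fields, for the conjugation action on representations of a finitely generated group.
\item O.~Gabber, P.~Gille and L.~Moret-Bailly \cite{GGMB} call $k$ \emph{admissible} if it is henselian and its completion $\hat k$ is separable over $k$. They prove that orbits are then locally closed. All complete fields of rank one are admissible.
\item M.~Bate, S.~Herpel, B.~Martin and G.~R\"ohrle \cite{BHMR} prove a Hilbert--Mumford Theorem over any field, in which the topological closure is replaced by the closure under limits along cocharacters.
\end{itemize}

We give a complete answer for henselian fields.

\begin{theorem}\label{main}
If $k$ is admissible then Statement \ref{statement} holds. If $\hat k$ is not separable over $k$, then its first and second points both fail for a linear representation of some $\SL_n$.
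\end{theorem}

In characteristic $0$, Matsushima's Theorem says that points of closed orbits have reductive stabilisers. This is false over imperfect fields (Remark \ref{wound}), but the following analogue holds.

\begin{theorem}\label{matsushima}
Assume that $k$ is admissible and that $G(k)x$ is closed. Then every $k$-split smooth connected unipotent subgroup of $G_x$ which is normalised by $G_x(k)$ is trivial.
\end{theorem}

Invariant polynomials may be constant even when there are infinitely many closed orbits (Example \ref{ex1}). Over a local field, locally constant invariant functions nevertheless separate closed orbits. This is a consequence of our last result.

\begin{theorem}\label{local}
Let $k$ be a non-archimedean local field of any characteristic. Then:
\begin{enumerate}
\item the space $Q$ is locally compact, second countable and totally disconnected;
\item if $G(k)x$ is closed, the group $G_x(k)$ is unimodular, and $G(k)x$ is the support of a $G(k)$-invariant Radon measure on $X(k)$.
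\end{enumerate}
\end{theorem}

Section \ref{prereq} collects the results we rely on. Section \ref{first} contains two examples and the negative half of Theorem \ref{main}. In Section \ref{cartan} we describe the closure of the orbit relation. As in the arguments of D.~Mumford \cite[Chapter 2]{GIT} and of Richardson (reproduced in \cite{Bir}), a cocharacter is extracted from a Cartan decomposition. Since $k$ need not be locally compact, this only gives approximate solutions of a system of equations, and Greenberg's approximation theorem takes the place of compactness. Theorems \ref{main} and \ref{matsushima} are proved in Section \ref{analogues}, and Theorem \ref{local} in Section \ref{application}.

\section{Prerequisites}\label{prereq}

\subsection{Context}

The valuation is written multiplicatively, as $|\cdot|$. Its value group is $\Lambda$ and its valuation ring is $R$. We fix a closed equivariant embedding of $X$ into a linear representation $V$ of $G$, and we identify vector spaces with their sets of $k$-points.

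Let $Y$ be an affine $k$-scheme of finite type. A subset of $Y(k)$ is \emph{bounded} if the absolute value of each regular function is bounded on it by an element of $\Lambda$. Images of bounded sets under morphisms are bounded. So are their preimages under finite morphisms, as one sees from integral equations. Boundedness may be checked after a finite extension of valued fields, because $\Lambda$ is cofinal in the larger value group.

\subsection{Cocharacters and limits}\label{dynamic}

A cocharacter $\lambda$ gives a decomposition $V=V_-\oplus V_0\oplus V_+$ according to the sign of the weights. We write $v=v_-+v_0+v_+$. The limit $\Lim{\lambda}v$ exists if and only if $v_-=0$. It then equals $v_0$ and lies in $\overline{G(k)v}$.

Let $P(\lambda)=L(\lambda)\ltimes U(\lambda)$ be the parabolic subgroup attached to $\lambda$. We fix a maximal split torus $S\subseteq G$ and use the following standard facts (see \cite[\S2.1]{CGP} and \cite[\S\S18--21]{Bor}).
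\begin{itemize}
\item The group $P(\lambda)$ preserves $V_0\oplus V_+$. For $v$ in this subspace and $u\in U(\lambda)(k)$ one has $uv\in v+V_+$.
\item Multiplication $U(\lambda)\times L(\lambda)\times U(-\lambda)\to G$ is an open immersion. The analogous map for a smooth connected unipotent subgroup normalised by $\lambda$ is an isomorphism.
\item The group $G(k)$ is Zariski dense in $G$, since $k$ is infinite. It acts transitively on $(G/P(\lambda))(k)$.
\item Two parabolic $k$-subgroups contain a common maximal split torus of $G$. The maximal split tori of a smooth connected affine $k$-group are conjugate under its $k$-points \cite[Theorem C.2.3]{CGP}.
\end{itemize}
For $g\in G(k)$ one has $\Lim{g\lambda g^{-1}}v=g\Lim{\lambda}(g^{-1}v)$. By the first fact, the existence of this limit and its orbit depend only on the coset $gP(\lambda)$. The limit exists precisely when $(gP(\lambda),v)$ belongs to the Zariski closed subscheme
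\[
I^\lambda=\{(gP(\lambda),v)\mid (g^{-1}v)_-=0\}\subseteq G/P(\lambda)\times V .
\]
Every cocharacter is $G(k)$-conjugate to a cocharacter of $S$. For $\lambda$ in $S$, the spaces $V_0$, $V_\pm$ and the groups $P(\pm\lambda)$, $U(\pm\lambda)$ depend only on the signs of $\lambda$ on the weights of $V\oplus\Lie(G)$. Thus finitely many $\lambda$ account for all limits.

\subsection{Admissible fields}

\begin{theorem}[{\cite[Theorem 1.2]{GGMB}}]\label{ggmb}
If $k$ is admissible, every orbit $G(k)x$ is locally closed, and the map $G(k)\to G(k)x$ is open.
\end{theorem}

This is the cited theorem applied to the torsor $G\to G/G_x$, whose base is a locally closed subscheme of $X$. The next result is a special case of Moret-Bailly's extension of Greenberg's theorem.

\begin{theorem}[{\cite[Theorem 1.2]{MB}}]\label{greenberg}
Assume that $k$ is admissible and let $f_1,\dots,f_m\in R[t_1,\dots,t_n]$. Suppose that for every $\varepsilon\in\Lambda$ there is $a\in R^n$ with $|f_j(a)|\le\varepsilon$ for all $j$. Then the $f_j$ have a common zero in $R^n$.
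\end{theorem}

\begin{lemma}\label{approx}
Assume that $k$ is admissible.
\begin{enumerate}
\item Let $Y$ be affine of finite type, let $B\subseteq Y(k)$ be bounded and let $f:Y\to\mathbb A^m$ be a morphism. If $0\in\overline{f(B)}$, then $f$ vanishes at some point of $Y(k)$.
\item Let $F$ be a projective $k$-scheme, let $I\subseteq F\times V$ be a closed subscheme and let $x\in V$. Let $C_1,\dots,C_m$, with $m\ge0$, be affine Zariski open subsets of $F$ whose union contains the fibre $I_x(k)$. Then there are bounded sets $B_j\subseteq C_j(k)$ such that $I_z(k)\subseteq\bigcup_jB_j$ for all $z$ in a neighbourhood of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Embed $Y$ in $\mathbb A^n$ and rescale so that $B\subseteq R^n$. Clear denominators in the equations of $Y$ and in the components of $f$, and apply Theorem \ref{greenberg}.

2. Embed $F$ in $\mathbb P^n$. After refining the cover, $C_j$ is the locus in $F$ where a homogeneous polynomial $f_j$ does not vanish. Represent the points of $F(k)$ by vectors $\xi\in R^{n+1}$ having a coordinate equal to $1$. For each $\varepsilon\in\Lambda$, the condition $|f_j(\xi)|\ge\varepsilon$ defines a bounded subset of $C_j(k)$.

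If the assertion fails, there are therefore points $(\xi,z)\in I(k)$ with $z$ arbitrarily close to $x$ and all the $f_j(\xi)$ arbitrarily small. We may assume that the same coordinate $\xi_l$ always equals $1$. The system formed by $\xi_l=1$, the equations of $I_x$ and the equations $f_j=0$ then has arbitrarily good approximate solutions in $R^{n+1}$. By the first point it has a solution over $k$. This contradicts the assumption on the $C_j$.
\end{proof}

\section{First steps}\label{first}

In this section $k$ is imperfect of characteristic $p$, and $g^{(p)}$ is the matrix obtained from $g$ by raising each entry to the $p$-th power.

\subsection{Rational and geometric orbits}

\begin{example}\label{ex1}
Let $\SL_n$, with $n\ge2$, act on $k^n$ by $g\cdot v=g^{(p)}v$. Let $x=(a_1,\dots,a_n)$ have coordinates which are linearly independent over $k^p$. Every point of its orbit has the same property, so has no zero coordinate. A non-trivial diagonal cocharacter of $\SL_n$ has a negative weight. Hence $x$ has no limit along any non-trivial cocharacter, and its orbit is cocharacter-closed. Its geometric orbit is the complement of the origin. The invariant $a_1\wedge\dots\wedge a_n\in\bigwedge^n_{k^p}k$ distinguishes infinitely many such rational orbits.
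\end{example}

\begin{example}
Let $\GL_2$ act on $2\times2$ matrices through conjugation by $g^{(p)}$, and let $a\in k\setminus k^p$. The geometric orbit of $x=\left(\begin{smallmatrix}1&a\\0&0\end{smallmatrix}\right)$ consists of all idempotents of rank one, so it is Zariski closed. The matrix $\diag(1,0)$ is a limit of $x$, and its orbit only contains matrices with entries in $k^p$. Thus $G(k)x$ is not closed.
\end{example}

\subsection{Obstruction}

\begin{proposition}\label{obstruction}
If $\hat k$ is not separable over $k$, the first two points of Statement \ref{statement} fail.
\end{proposition}

\begin{proof}
By Mac Lane's criterion there are $a_1,\dots,a_n\in k$ which are linearly independent over $k^p$ but not over $\hat k^p$. We may assume that $a_n+\sum_{i<n}\xi_i^pa_i=0$ with $\xi_i\in\hat k$. Let $x$ be as in Example \ref{ex1}. Approximating the $\xi_i$ by elements of $k$ and applying elementary matrices, we find that $(a_1,\dots,a_{n-1},0)$ lies in $\overline{G(k)x}$. So does its limit $0$ along $\diag(t,\dots,t,t^{1-n})$. Hence the cocharacter-closed orbit of $x$ is not closed, and the first point fails for $Y=\{0\}$.
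\end{proof}

\section{The Cartan decomposition and the closure of the orbit relation}\label{cartan}

\subsection{Construction}

In this subsection $k$ is only assumed to be henselian, so the valuation extends uniquely to every algebraic extension. The first lemma is the theorem of Bruhat--Tits--Rousseau. We recall G.~Prasad's argument \cite{Pra}, which applies in any rank.

\begin{lemma}\label{btr}
If $H$ is an anisotropic reductive $k$-group, then $H(k)$ is bounded.
\end{lemma}

\begin{proof}
Let $h\in H(k)$. Let $h'\in H(k)$ be its semisimple part in characteristic $0$, and a semisimple power $h^{p^n}$ in characteristic $p$. Then $h'$ lies in a maximal $k$-torus $T$, which has no non-trivial character over $k$. If $\chi$ is a geometric character of $T$, the product of its Galois conjugates is therefore trivial. These conjugates all have the same absolute value at $h'$, so $|\chi(h')|=1$. Thus the eigenvalues of $h$ in any representation have absolute value $1$.

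Over a finite splitting field of $H$, let $(\rho_i,E_i)$ be the composition factors of a faithful representation. Their sum has finite kernel, so $H\to\prod\GL(E_i)$ is a finite morphism. By Zariski density and Burnside's theorem, $\End(E_i)$ has a basis of elements $\rho_i(h_j)$ with $h_j\in H(k)$. For all $h\in H(k)$ one has $|\tr\rho_i(hh_j)|\le1$ and $|\det\rho_i(h)|=1$. Hence each $\rho_i(H(k))$ is bounded in $\GL(E_i)$, and $H(k)$ is bounded.
\end{proof}

For local fields the next proposition follows from Bruhat--Tits theory. We give a direct proof in the generality we need.

\begin{proposition}\label{kak}
There is a bounded subset $\Omega\subseteq G(k)$ such that $G(k)=\Omega\,S(k)\,\Omega$.
\end{proposition}

\begin{proof}
Let $Z$ be the centraliser of $S$, and let $P=ZU$ and $P^-=ZU^-$ be opposite minimal parabolic subgroups. Let $\chi$ be the determinant of the action of $P$ on $\Lie(U)$. Over a finite splitting field, let $(\rho,E)$ be the irreducible representation of highest weight $\chi$. Let $e$ be a highest weight vector, and let $e^*$ be the linear form with $e^*(e)=1$ which vanishes on the other weight spaces.

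The stabiliser of $\chi$ in the Weyl group is the Weyl group of $Z$. By the Bruhat decomposition, the function $c(g)=e^*(ge)$ is therefore non-zero exactly on the big cell $U^-ZU$. The morphism $G/P\to\mathbb P(E)$ is proper and injective on geometric points, so it is finite. Restricting it over the chart $e^*\neq0$, we see that $u^-\mapsto u^-e$ is a finite morphism $U^-\to E$. In the same way $u\mapsto e^*\circ\rho(u)$ is a finite morphism $U\to E^*$.

By irreducibility and Zariski density, there is a finite set $\Phi\subseteq G(k)$ such that the linear forms $A\mapsto e^*(\rho(a)A\rho(b)e)$, for $a,b\in\Phi$, span the dual of $\End(E)$. Given $g\in G(k)$, choose $a,b\in\Phi$ maximising $|c(agb)|$, and set $g'=agb$. Then $c(g')\ne0$, and $\rho(g')/c(g')$ lies in a bounded subset of $\End(E)$ independent of $g$. Write $g'=u^-zu$, with factors defined over $k$. Since
\[
u^-e=\frac{\rho(g')e}{c(g')},\qquad e^*\circ\rho(u)=\frac{e^*\circ\rho(g')}{c(g')},
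\]
the elements $u^-$ and $u$ lie in bounded sets independent of $g$.

It remains to show that $Z(k)$ is the product of a bounded set and $S(k)$. The group $H=Z/S$ is anisotropic, so $H(k)$ is bounded by Lemma \ref{btr}. As $S$ is split, $Z\to H$ has sections $\sigma_j$ over a finite cover of $H$ by principal open sets $\{f_j\neq0\}$. From a relation $\sum r_jf_j=1$ we obtain $\varepsilon\in\Lambda$ such that the sets $\{h\in H(k)\mid |f_j(h)|\ge\varepsilon\}$ cover $H(k)$. Each of them is bounded in $\{f_j\ne0\}$, so its image under $\sigma_j$ is bounded. The union of these images is the required set.
\end{proof}

\subsection{The closure of the orbit relation}

Set $\mathcal R=\{(z,gz)\mid z\in X(k),\ g\in G(k)\}$.

\begin{proposition}\label{key}
Assume that $k$ is admissible and let $(x,y)\in\overline{\mathcal R}$. There are $a,b\in G(k)$ and a cocharacter $\lambda$ such that the limits below exist and
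\[
\Lim{\lambda}(bx)=\Lim{-\lambda}(ay).
\]
\end{proposition}

\begin{proof}
Choose nets $(z_i)$ and $(g_i)$ with $z_i\to x$ and $g_iz_i\to y$. Fix an ultrafilter on the index set containing all its tails. Limits are taken along this ultrafilter, and a net is called bounded if it is bounded on one of its members. By Proposition \ref{kak} we may write $g_i=a_i^{-1}s_ib_i$, with $s_i\in S(k)$ and with $(a_i)$, $(b_i)$ bounded.

Each character $\chi$ of $S$ satisfies exactly one of the following conditions:
\[
\chi(s_i)\to0;\qquad \chi(s_i)^{-1}\to0;\qquad \chi(s_i)\text{ and }\chi(s_i)^{-1}\text{ are bounded}.
\]
The characters of the third kind form a saturated sublattice $M$. Its common kernel is a subtorus $S'$, and we choose a decomposition $S=S'\times S''$. Restriction identifies $M$ with the character group of $S''$, so the $S''$-component of $s_i$ is bounded. We absorb it into $b_i$ and assume that $s_i\in S'(k)$.

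Consider the characters of the first kind among the weights of $V$ and their opposites. A non-empty sum of them, with repetitions allowed, is again of the first kind, hence is non-trivial on $S'$. By Gordan's theorem of the alternative, some cocharacter $\lambda$ of $S'$ is positive on all of them. For the decomposition of $V$ given by $\lambda$, the operator $s_i$ is the identity on $V_0$ and tends to $0$ on $V_+$, and $s_i^{-1}$ tends to $0$ on $V_-$.

The nets $w_i=b_iz_i$ and $w_i'=a_ig_iz_i=s_iw_i$ are bounded. Therefore
\[
(w_i)_-\to0,\qquad (w_i')_+\to0,\qquad (w_i)_0=(w'_i)_0 .
\]
Moreover $w_i-b_ix\to0$ and $w_i'-a_iy\to0$. It follows that the morphism defined on $G\times G$ by
\[
f(a,b)=\bigl((bx)_-,\ (ay)_+,\ (bx)_0-(ay)_0\bigr)
\]
satisfies $f(a_i,b_i)\to0$. By Lemma \ref{approx}(1) it vanishes at a point of $G(k)\times G(k)$, as required.
\end{proof}

\section{Analogues of the Hilbert--Mumford and Matsushima Theorems}\label{analogues}

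Throughout this section $k$ is admissible.

\subsection{Two lemmas on limits}

The first lemma is proved for perfect fields in \cite[Theorem 3.3]{BMRT}. Theorem \ref{ggmb} allows us to use the same big cell argument on rational points.

\begin{lemma}\label{unip}
If $x_0=\Lim{\lambda}x$ lies in $G(k)x$, then $x_0\in U(\lambda)(k)x$.
\end{lemma}

\begin{proof}
The map $G(k)\to G(k)x_0$ is open. Hence for $t\in k^\times$ small enough, $\lambda(t)x=u\ell u^-x_0$ with $u\in U(\lambda)(k)$, $\ell\in L(\lambda)(k)$ and $u^-\in U(-\lambda)(k)$. The vector $u^{-1}\lambda(t)x=\ell u^-x_0$ belongs both to $x_0+V_+$ and to $V_0\oplus V_-$, so it equals $x_0$. As $\lambda$ fixes $x_0$, we get $x_0=\lambda(t)^{-1}u^{-1}\lambda(t)x$.
\end{proof}

\begin{defn}
Let $T\subseteq G$ be a split torus with centraliser $L$. We denote by $X_T$ the set of $y\in X(k)$ which are fixed by $T$, and such that every cocharacter of $L$ along which $y$ has a limit factors through $T$.
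\end{defn}

The second lemma is a case of Levi ascent \cite[\S5]{BHMR}. We include a proof for completeness.

\begin{lemma}\label{levi}
If $y\in X_T$, then $G(k)y$ is cocharacter-closed.
\end{lemma}

\begin{proof}
Choose a cocharacter $\mu$ of $T$ with $L(\mu)=L$, and suppose that $\Lim{\lambda}y$ exists. Let $A\subseteq P(\lambda)\cap P(\mu)$ be a maximal split torus of $G$. Conjugating $\lambda$ by $P(\lambda)(k)$ does not change the orbit of the limit, so we may assume that $\lambda$ factors through $A$. Choose $u\in U(\mu)(k)$ with $uAu^{-1}\subseteq L$, and set $\nu=u\lambda u^{-1}$. Decompose $V$ according to $\nu$.

We have $uy\in V_0\oplus V_+$. This subspace is stable under $\mu$, so it contains $\Lim{\mu}(uy)=y$. Since $y\in X_T$, the cocharacter $\nu$ factors through $T$, whence $y\in V_0$. Write $u=u_+u_0u_-$ with factors in $U(\nu)(k)$, $L(\nu)(k)$ and $U(-\nu)(k)$. Then $u_-y=(u_+u_0)^{-1}uy$ lies both in $y+V_-$ and in $V_0\oplus V_+$, so $u_-y=y$. Consequently $u\Lim{\lambda}y=\Lim{\nu}(uy)=u_0y$.
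\end{proof}

\subsection{Limits near a closed orbit}

\begin{proposition}\label{continuity}
Suppose that $G(k)x$ is closed, and let $\mathcal U$ be a neighbourhood of $x$ in $X(k)$. There is a neighbourhood $\mathcal W$ of $x$ such that, for $z\in\mathcal W$, every limit of $z$ along a cocharacter belongs to $G(k)\,\mathcal U$.
\end{proposition}

\begin{proof}
By Section \ref{dynamic} it is enough to treat the conjugates of a single cocharacter $\lambda$. Set $P=P(\lambda)$. For $g\in G(k)$ such that $g^{-1}x\in V_0$, consider the affine open cell $C_g=gU(-\lambda)P/P$ of $G/P$.

These cells cover $I^\lambda_x(k)$. Indeed, if $gP\in I_x^\lambda(k)$ then $(g^{-1}x)_0$ lies in the closed orbit $G(k)x$. By Lemma \ref{unip} we may multiply $g$ on the right by an element of $U(\lambda)(k)$ so as to have $g^{-1}x\in V_0$, and then $gP\in C_g$.

Since $G/P$ is noetherian, finitely many cells $C_{g_1},\dots,C_{g_m}$ suffice. Lemma \ref{approx}(2) provides a bounded set $B\subseteq U(-\lambda)(k)$ such that, for $z$ near $x$, each point of $I_z^\lambda(k)$ has the form $g_juP$ with $u\in B$. The corresponding limit of $z$ is $G(k)$-conjugate to $z'=g_j(u^{-1}g_j^{-1}z)_0$. As $(u^{-1}g_j^{-1}x)_0=g_j^{-1}x$, we have
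\[
z'-x=g_j\bigl(u^{-1}g_j^{-1}(z-x)\bigr)_0 .
\]
This tends to $0$ as $z\to x$, uniformly in $j$ and in $u\in B$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{obstruction}, it remains to prove the four points of Statement \ref{statement} for admissible $k$.

1. Let $y\in Y\cap\overline{G(k)x}$. Then $(x,y)\in\overline{\mathcal R}$, and Proposition \ref{key} gives $\Lim{\lambda}(bx)=\Lim{-\lambda}(ay)$. The right-hand side lies in $Y$, which is closed and $G(k)$-stable. Hence $\Lim{b^{-1}\lambda b}x\in Y$.

2. A closed orbit contains its limits. Conversely, the boundary $\overline{G(k)x}\setminus G(k)x$ is $G(k)$-stable, and it is closed by Theorem \ref{ggmb}. If it is not empty, it contains a limit of $x$ by the first point.

3. Among the pairs $(y,T)$, with $y\in\overline{G(k)x}$ and $T$ a split torus fixing $y$, choose one for which $\dim T$ is maximal. Let $\lambda$ be a cocharacter commuting with $T$ and such that $\Lim{\lambda}y$ exists. This limit lies in $\overline{G(k)x}$ and is fixed by the split torus $T\lambda(\mathbb G_m)$, so $\lambda$ factors through $T$. Thus $y\in X_T$. Its orbit is closed by Lemma \ref{levi} and the second point.

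Suppose that $y,y'\in\overline{G(k)x}$ both have closed orbits. Then $(y,y')\in\overline{\mathcal R}$. The common limit given by Proposition \ref{key} lies in both orbits, so they coincide.

4. For $\mathcal U$ open in $X(k)$, let $Q_{\mathcal U}$ be the set of closed orbits which meet $\mathcal U$. We claim that $Q_{\mathcal U}$ is open. Let $\pi(z)\in Q_{\mathcal U}$ and choose $x\in\pi(z)\cap\mathcal U$. Let $\mathcal W$ be an open neighbourhood of $x$ as in Proposition \ref{continuity}. For $z'\in\mathcal W$, the orbit $\pi(z')$ contains a limit of $z'$ by the first point, so $\pi(z')\in Q_{\mathcal U}$. The open set $G(k)\mathcal W$ is therefore contained in $\pi^{-1}(Q_{\mathcal U})$. It contains $z$ because $x\in\overline{G(k)z}$. This proves the claim.

Now let $x$ and $y$ have distinct closed orbits. By Proposition \ref{key}, the pair $(x,y)$ is not in $\overline{\mathcal R}$. Choose open sets $\mathcal U\ni x$ and $\mathcal U'\ni y$ with $(\mathcal U\times\mathcal U')\cap\mathcal R=\emptyset$. Then $Q_{\mathcal U}$ and $Q_{\mathcal U'}$ are disjoint neighbourhoods of $\pi(x)$ and $\pi(y)$.
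\end{proof}

\begin{corollary}
The space $Q$ is the largest Hausdorff quotient of $X(k)/G(k)$. If $G$ is anisotropic, all orbits are closed and $X(k)/G(k)$ is itself Hausdorff.
\end{corollary}

\begin{proof}
A continuous invariant map to a Hausdorff space is constant on orbit closures, so it factors through $\pi$. An anisotropic group has no non-trivial cocharacter.
\end{proof}

\subsection{Proof of Theorem \ref{matsushima}}

We first show that Proposition \ref{key} is inherited by stabilisers of points with closed orbit.

\begin{lemma}\label{inherit}
Suppose that $G(k)x$ is closed and set $H=G_x(k)$. Let $E$ be a representation of $G$, and let $(y,y')$ lie in the closure of $\{(e,he)\mid e\in E,\ h\in H\}$. Then $\Lim{\lambda}(by)=\Lim{-\lambda}(ay')$ for some $a,b\in H$ and some cocharacter $\lambda$ of $G_x$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{key} to the points $(x,y)$ and $(x,y')$ of $X\times E$. We obtain $a,b\in G(k)$ and $\lambda$ satisfying the required equality, and such that $\Lim{\lambda}(bx)=\Lim{-\lambda}(ax)$. This last point equals $gx$ for some $g\in G(k)$. Lemma \ref{unip} gives $u\in U(\lambda)(k)$ and $u'\in U(-\lambda)(k)$ with $ubx=u'ax=gx$. Replace $(a,b,\lambda)$ by $(g^{-1}u'a,\ g^{-1}ub,\ g^{-1}\lambda g)$.
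\end{proof}

\begin{proof}[Proof of Theorem \ref{matsushima}]
Suppose that $N\neq1$ is a subgroup as in the theorem. Since $N$ has no non-trivial character, Chevalley's theorem gives a faithful representation $E$ of $G$ and a vector $w\in E$ with stabiliser $N$. Set $d=\dim E$ and choose an embedding $n:\mathbb G_a\to N$.

The graphs $\Gamma_t\subseteq E\oplus E$ of the operators $n(t)$ define a morphism from $\mathbb A^1$ to a Grassmannian. It extends to $\mathbb P^1$, and we call $\Gamma_\infty$ its value at infinity. Trivialising the tautological bundle near $\infty$ gives bases of the $\Gamma_t$ which converge to a basis of $\Gamma_\infty$. We apply Lemma \ref{inherit} to this basis, viewed as a pair of points of $E^d$. We obtain $a,b\in G_x(k)$ and a cocharacter $\lambda$ such that
\begin{equation}\label{graph}
\Lim{\lambda}(by)=\Lim{-\lambda}(ay')\qquad\text{for all }(y,y')\in\Gamma_\infty .
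\end{equation}

If $e\in E^N$, the pair $(e,e)$ lies in every $\Gamma_t$, hence in $\Gamma_\infty$. The elements $a$ and $b$ normalise $N$, so $aE^N=bE^N=E^N$. By \eqref{graph}, every vector of $E^N$ has limits along both $\lambda$ and $-\lambda$, and so is fixed by $\lambda$. In particular $\lambda$ fixes $w$. It thus factors through the unipotent group $N$ and is trivial.

Now \eqref{graph} says that $\Gamma_\infty$ is the graph of $a^{-1}b$. Therefore $n$ extends to a morphism $\mathbb P^1\to\End(E)$. Such a morphism is constant, which contradicts the faithfulness of $E$.
\end{proof}

\begin{remark}\label{wound}
The assumption that the subgroup be split is necessary. Let $k'=k(a^{1/p})$ with $a\notin k^p$, and let $x\in\End_k(k')$ be multiplication by $a^{1/p}$. It has no non-zero proper invariant subspace. Its conjugacy class under $\PGL_p(k)$ is thus cocharacter-closed, hence closed. Its stabiliser is the smooth connected unipotent group $\mathrm R_{k'/k}(\mathbb G_m)/\mathbb G_m$, of dimension $p-1$.
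\end{remark}

\section{An application: closed orbits over local fields}\label{application}

In this section $k$ is a non-archimedean local field, so it is admissible.

\subsection{Proof of Theorem \ref{local}}

\begin{proof}[Proof of the first point]
We use the open sets $Q_{\mathcal U}$ of Section \ref{proofmain}. Since $Q_{\mathcal U}\subseteq\pi(\mathcal U)$, they form a basis of relatively compact open subsets of $Q$ as $\mathcal U$ runs through a countable basis of compact open subsets of $X(k)$. So $Q$ is locally compact and second countable. Being Hausdorff, it is metrisable.

A Hausdorff quotient of a totally disconnected space may be connected, so a further argument is needed. Let $T\subseteq S$ be a subtorus with centraliser $L$. The set $X_T$ is open in $X^T(k)$. Indeed, by Section \ref{dynamic} applied to $L$, it is defined there by the emptiness of finitely many fibres $I^\lambda_y(k)$. This is an open condition by Lemma \ref{approx}(2) with $m=0$.

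The group $N_T=N_G(T)(k)$ acts on $X_T$. We claim that its orbits are the fibres of $\pi$ on $X_T$. Let $y,y'\in X_T$ satisfy $\pi(y)=\pi(y')$. Their orbits are closed by Lemma \ref{levi} and Theorem \ref{main}, so $y'=gy$ with $g\in G(k)$. By the definition of $X_T$, both $T$ and $gTg^{-1}$ are maximal split tori of $G_{y'}$. They lie in the largest smooth subgroup of $G_{y'}$ \cite[Lemma C.4.1]{CGP}, and are therefore conjugate under $G_{y'}(k)$. Hence we may take $g\in N_T$, as claimed.

Thus $\pi$ induces a continuous injection $X_T/N_T\to Q$, and in particular $X_T/N_T$ is Hausdorff. The map $X_T\to X_T/N_T$ is open, so its target has a countable basis of compact open sets. Each of these is zero-dimensional and maps homeomorphically onto a closed subset of $Q$.

By the proof of the third point of Statement \ref{statement}, every closed orbit meets $X_T$ for some subtorus $T\subseteq S$. There are countably many such subtori. The separable metrisable space $Q$ is therefore a countable union of closed zero-dimensional subsets. By the sum theorem of dimension theory \cite[Theorem II.2]{HW}, it is zero-dimensional, hence totally disconnected.
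\end{proof}

\begin{proof}[Proof of the second point]
Let $H$ be the identity component of the largest smooth subgroup of $G_x$. Then $H(k)$ is an open normal subgroup of finite index in $G_x(k)$. The largest $k$-split smooth connected normal subgroup of the $k$-unipotent radical of $H$ is normalised by $G_x(k)$, so it is trivial by Theorem \ref{matsushima}. This radical is therefore wound \cite[Theorem B.3.4]{CGP}.

Over the separable closure, a maximal torus $T$ of $H$ centralises the wound radical \cite[Proposition B.4.4]{CGP}. The non-zero weights of $T$ on $\Lie(H)$ are thus the roots of the pseudo-reductive quotient of $H$, with the same multiplicities. Opposite roots are exchanged by the Weyl group \cite[\S\S2.3 and 3.4]{CGP}, so they have equal multiplicities. Hence the character $\det\circ\Ad$ of $H$ is trivial on $T$, and so on $H$.

It follows that $H$ has a non-zero bi-invariant differential form of top degree. So $H(k)$ is unimodular, and so is $G_x(k)$. As $G(k)$ is also unimodular, $G(k)/G_x(k)$ carries a non-zero invariant Radon measure. By Theorem \ref{ggmb}, this space is homeomorphic to the closed subset $G(k)x$ of $X(k)$.
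\end{proof}

\subsection{Consequences for invariant functions and distributions}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Every $G(k)$-stable open neighbourhood of a closed orbit contains a $G(k)$-stable neighbourhood which is both open and closed.
\item Locally constant invariant functions on $X(k)$ separate closed orbits.
\item The invariant distributions supported on single fibres of $\pi$ span a weakly dense subspace of the space of invariant distributions on $X(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\mathcal U$ is open and $G(k)$-stable, then $\pi^{-1}(Q_{\mathcal U})\subseteq\mathcal U$. By Theorem \ref{local}, each point of $Q_{\mathcal U}$ has a compact open neighbourhood inside $Q_{\mathcal U}$. Its preimage gives the first point. The second follows by taking for $\mathcal U$ the complement of another closed orbit.

For the third point, the invariant distributions form a weakly closed subspace which is stable under multiplication by locally constant functions on $Q$. Bernstein's localisation principle \cite[\S1.4]{Ber} states that such a subspace is topologically spanned by its elements supported on single fibres, whenever source and target are Hausdorff, locally compact and totally disconnected. By Theorems \ref{main} and \ref{local} it applies to $\pi$.
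\end{proof}

\end{document}
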